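\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}

\title{A short proof of rational growth for Sol manifolds\\ and Anosov torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Putman proved that the fundamental group of a closed Sol $3$-manifold has a finite index subgroup with rational growth series. We give a short, self-contained proof by a cut-and-paste argument. The same proof shows that $\Z^n\rtimes_M\Z$ has rational growth in its standard generators, without passing to a subgroup, whenever $M$ has no eigenvalue on the unit circle.
\end{abstract}

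\section{Introduction}

A group $G$ has \emph{rational growth} with respect to a finite generating set $S$ if $\sum_{g\in G}z^{|g|}$ is a rational function, where $|g|$ is the length of a shortest word in $S\cup S^{-1}$ representing $g$. Our aim is a simple proof of the following theorem.

\begin{theorem}[Putman \cite{Pu}]\label{putman}
The fundamental group of a closed $3$-manifold modeled on Sol has a finite index subgroup that has rational growth with respect to some finite generating set.
\end{theorem}

\paragraph{Previous work.}
Putman proves this for the subgroup $\langle a,t\rangle$ of $\Z^2\rtimes_M\langle t\rangle$ with generators $\{a,t\}$, where $a$ is a basis vector. He builds on Grayson's thesis \cite{Gr}. Parry \cite{Pa} computed the series for the generators $\{a,tat^{-1},t\}$ when $M$ has even trace, and Choi, Ho and Pengitore \cite{CHP} extended Parry's rationality result to a class of groups of odd trace. Bregman \cite{Br} extended Putman's method to higher dimensions: if $M\in\mathrm{SL}_n(\Z)$ has distinct eigenvalues, none on the unit circle, then some finite index subgroup of $\Z^n\rtimes_M\Z$ has rational growth for some generating set. The only proofs of the full Theorem~\ref{putman} that we know of are those in \cite{Pu} and \cite{Br}.

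\paragraph{What is new.}
We give a much shorter argument, and it proves a stronger statement.

\begin{theorem}\label{main}
Let $M\in\mathrm{GL}_n(\Z)$ have no eigenvalue of modulus $1$, and let $G=\Z^n\rtimes_M\langle t\rangle$, where $txt^{-1}=Mx$ for $x\in\Z^n$. Let $A\subset\Z^n$ be any finite set such that $A\cup\{t\}$ generates $G$. Then $G$ has rational growth with respect to $A\cup\{t\}$.
\end{theorem}

To our knowledge Theorem~\ref{main} is new in this generality. It removes both the finite index subgroup and the hypothesis of distinct eigenvalues from Bregman's theorem, and so answers \cite[Question 2]{Pu} for the groups themselves. We do not obtain closed formulas like Parry's.

\begin{proof}[Theorem~\ref{main} implies Theorem~\ref{putman}]
A closed Sol manifold is finitely covered by a torus bundle over the circle whose monodromy $M$ has no eigenvalue of modulus $1$ \cite[Theorem 5.3]{Sc}. (These bundles are also the starting point of \cite{Pu}.) Apply Theorem~\ref{main} to its fundamental group $\Z^2\rtimes_M\Z$, with $A$ a basis of $\Z^2$.
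\end{proof}

The particular generating sets of Putman and Parry are covered too. The lattice $\Z a+\Z Ma$ has rank $2$ and is preserved by $M^{\pm1}$, so we may apply Theorem~\ref{main} to it with $A=\{a\}$ or $A=\{a,Ma\}$.

\paragraph{Method and credit.}
We keep the Grayson--Putman encoding of group elements by weighted strings of digits, and prove what we need about it. Putman goes on to develop a fellow traveler criterion for partitions of regular languages, to build an automaton for polynomial division, and to verify the criterion by four successive modifications of a quotient polynomial. Those modifications are delicate because they can move the ends of the string.

We replace all three stages by Proposition~\ref{cones}. The simplifying device is to allow \emph{every} lattice vector as a digit in comparisons, weighted by its word length in $G$. When two strings are spliced, the discrepancy can then be absorbed in a single digit, and the ends do not move. This makes Cannon's method of cone types \cite{Ca} apply directly. Two further ideas are known from Pisot numeration systems: the finiteness of the set of carries (see Frougny \cite{Fr}), and the absorption of a carry to compare weights of prefixes (Frougny and Steiner \cite{FS}). The proof of Theorem~\ref{main} below quotes no result from any of these papers.

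\section{Two consequences of hyperbolicity}

Put $V=\Z^n$, written additively, and assume without loss of generality that $A=-A$. For $x\in V$, the symbol $|x|$ always means word length in $G$. Thus $|x+y|\le|x|+|y|$ and $|-x|=|x|$. There is an $M$-invariant splitting $\R^n=E^s\oplus E^u$ such that, as $k\to+\infty$, $M^k$ tends to $0$ exponentially on $E^s$ and $M^{-k}$ tends to $0$ exponentially on $E^u$.

\begin{lemma}\label{distort}
For each $a\in V$ there is an integer $m\ge1$ with $|ma|<m$.
\end{lemma}

\begin{proof}
Choose $L$ with $|y|\le L\|y\|_1$ for all $y\in V$. The integer matrix $B=M^k+M^{-k}$ is invertible over $\mathbb{Q}$ for large $k$, and $B^{-1}\to0$ as $k\to\infty$: the inverse is $M^k(I+M^{2k})^{-1}$ on $E^s$ and $M^{-k}(I+M^{-2k})^{-1}$ on $E^u$. Fix $k\ge 1$ with $L\|B^{-1}a\|_1\le 1/4$, and then $m>8k$ such that $y=mB^{-1}a$ is integral. Now $ma=By=t^k\,y\,t^{-2k}\,y\,t^k$, so $|ma|\le 2|y|+4k\le m/2+4k<m$.
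\end{proof}

\begin{lemma}\label{carry}
For each finite $Y\subset V$ there is a finite $C\subset V$ with the following property. If $(y_k)_{k\in\Z}$ is a finitely supported sequence in $Y$ and $\sum_k M^ky_k=0$, then $\sum_{k\le0}M^ky_k\in C$.
\end{lemma}

\begin{proof}
Let $c=\sum_{k\le0}M^ky_k=-\sum_{k\ge1}M^ky_k$. The first expression bounds the $E^u$-component of $c$ by a convergent geometric series depending only on $M$ and $Y$. The second does the same for the $E^s$-component. A bounded subset of $V$ is finite.
\end{proof}

\section{Codes}

The \emph{height} of $xt^h\in G$, where $x\in V$, is $h$. We encode the elements of nonnegative height.

A \emph{letter} is a pair $(x,e)$ with \emph{digit} $x\in V$ and \emph{toll} $e\in\{1,2\}$. Its \emph{weight} is $|x|+e$, and the weight $\wt(w)$ of a word is the sum of the weights of its letters. If a word $w=(x_i,e_i)\cdots(x_j,e_j)$ is placed at consecutive integer positions $i,\dots,j$, its \emph{value} is $\val(w)=\sum_k M^kx_k$ and its \emph{center} is $\{k:e_k=1\}$.

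A \emph{code} is a word whose center is a nonempty interval $[\alpha,\beta]$. Its tolls consist of $p$ twos, then $h+1$ ones, then $q$ twos, for some $p,h,q\ge0$. It \emph{represents} the element
\begin{equation}\label{rep}
[w]\;=\;t^{-p}\,x_i\,t\,x_{i+1}\,t\cdots t\,x_j\,t^{-q}\;=\;t^{-\alpha}\,\val(w)\,t^{\beta},
\end{equation}
which has height $h$. The first expression shows that $[w]$ does not depend on where $w$ is placed. The second shows:
\begin{equation}\label{same}
\text{codes with the same center represent the same element iff their values are equal.}
\end{equation}

\begin{lemma}\label{codes}
Every code $w$ for $g$ has $\wt(w)\ge|g|+1$. There is a finite set $D\subset V$ containing $0$ such that every $g$ of nonnegative height has a code of weight $|g|+1$ with all digits in $D$.
\end{lemma}

\begin{proof}
The first expression in \eqref{rep} contains $2p+h+2q$ factors $t^{\pm1}$, which is one less than the sum of the tolls. This proves the inequality.

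Now take a shortest word in $A\cup\{t^{\pm1}\}$ for an element $g$ of height $h\ge0$. The heights of its prefixes form a walk in $\Z$ from $0$ to $h$, covering some interval $[-p,h+q]$. The walk crosses each edge of $[0,h]$ at least once and each of the other $p+q$ edges at least twice. Let $n_k$ be the number, and $x_k$ the sum, of the generators from $A$ read at height $k$. Then $g=(\sum_k M^kx_k)t^h$, so the code $w$ with digits $x_{-p},\dots,x_{h+q}$ and center $[0,h]$ represents $g$. As $|x_k|\le n_k$,
\[
|g|\;\le\;\wt(w)-1\;=\;2p+h+2q+\sum_k|x_k|\;\le\;2p+h+2q+\sum_k n_k\;\le\;|g|.
\]
Hence $\wt(w)=|g|+1$ and $|x_k|=n_k$ for all $k$. By Lemma~\ref{distort}, choose $m_a$ with $|m_aa|<m_a$ for each $a\in A$. No $a$ is read $m_a$ or more times at height $k$, since that would give $|x_k|<n_k$. So we may take $D=\{x\in V:|x|\le\sum_{a\in A}m_a\}$.
\end{proof}

Fix a total order on the finite alphabet $\Omega=D\times\{1,2\}$. Order the codes over $\Omega$ first by weight, then by $p$, and then in dictionary order. The \emph{normal code} of an element $g$ of nonnegative height is the first code over $\Omega$ that represents it. By Lemma~\ref{codes} it has weight $|g|+1$, and
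\begin{equation}\label{min}
\text{no code for $g$, even with digits outside $D$, is lighter than its normal code.}
\end{equation}

\section{Finitely many cones}

Let $N\subset\Omega^*$ be the set of normal codes. The \emph{cone} of a word $u\in\Omega^*$ in a set $X\subset\Omega^*$ is $X_u=\{v\in\Omega^*:uv\in X\}$.

\begin{proposition}\label{cones}
There are only finitely many distinct cones $N_u$.
\end{proposition}

\begin{proof}
Take $C$ from Lemma~\ref{carry} for $Y=D-D$, and put $K=2+\max_{c\in C}|c|$. Only finitely many words over $\Omega$ have weight at most $K$, so it suffices to consider words $u$ with $\wt(u)>K$ and $N_u\ne\emptyset$. We place a prefix $u$ so that it ends at position $0$, and a continuation $v$ so that it starts at position $1$. Write $u\oplus c$ for $u$ with $c$ added to its last digit. This operation keeps the center, adds $c$ to the value, and adds at most $|c|$ to the weight.

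A \emph{rival} of $u$ is a nonempty word $u'\in\Omega^*$ that ends at $0$ and has the same center as $u$. Its \emph{signature} is
\[
\bigl(\val(u')-\val(u),\ \wt(u')-\wt(u),\ \sigma\bigr),
\]
where $\sigma\in\{<,=,>\}$ is the result of comparing $u'$ with $u$, first by length and then in dictionary order. Observe that
\begin{itemize}
\item[$(*)$] if $u'v'$ and $uv$ are codes over $\Omega$ with the same center, then whether $u'v'$ precedes $uv$ depends only on $v$, $v'$ and the signature.
\end{itemize}
Indeed, these data determine the difference of the weights. The two values of $p$ differ by the difference of the lengths of $u'$ and $u$. So a tie in weight is decided by $\sigma$, or, if $u'=u$, by comparing $v'$ with $v$.

Define the \emph{type} of $u$ to consist of:
\begin{itemize}
\item[(a)] whether the center of $u$ is empty, contains $0$, or neither;
\item[(b)] the set of $v\in N_u$ with $\wt(v)\le K$;
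\item[(c)] the set of signatures of rivals of $u$ that lie in $C\times\{-K,\dots,K\}\times\{<,=,>\}$.
\end{itemize}
There are finitely many types, so it is enough to show that the type determines the cone. Let $u_1$ and $u_2$ have the same type, and let $v\in N_{u_1}$. We show that $v\in N_{u_2}$. By (b) we may assume $\wt(v)>K$. Fix some $v_2\in N_{u_2}$, so that both $u_1v$ and $u_2v_2$ are normal.

By (a), $u_2v$ is a code. Place the normal code of $[u_2v]$ so that it has the same center as $u_2v$; this is possible because the height determines the size of the center. Write it as $u'v'$, where $u'$ is the part at positions $\le0$ and $v'$ is the part at positions $\ge1$. For the moment either part may be empty. By \eqref{same} and Lemma~\ref{carry}, with missing digits read as $0$,
\[
c\;:=\;\val(u')-\val(u_2)\;=\;\val(v)-\val(v')\;\in\;C .
\]
We now apply \eqref{same} and \eqref{min} three times.
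\begin{enumerate}
\item If $u'$ were empty, then $u_2$ would have empty center and value $-c$. Replacing $u_2$ in $u_2v_2$ by the single letter $(-c,2)$, of weight at most $K$, would give a lighter code for the same element. So $u'$ is nonempty, and $v'$ is empty or starts at $1$.
\item The word $(u_1\oplus c)\,v'$ has the same center and value as $u_1v$. Hence $\wt(v)\le\wt(v')+K$. In particular $v'$ is nonempty, so $u'$ ends at $0$ and is a rival of $u_2$.
\item The word $(u'\oplus(-c))\,v_2$ has the same center and value as $u_2v_2$. Hence $\wt(u_2)\le\wt(u')+K$.
\end{enumerate}
Since $\wt(u'v')\le\wt(u_2v)$, we obtain
\[
-K\;\le\;\wt(u')-\wt(u_2)\;\le\;\wt(v)-\wt(v')\;\le\;K .
\]
So the signature of $u'$ as a rival of $u_2$ is recorded in (c), and $u_1$ has a rival $u''$ with the same signature. Then $u''v'$ has the same center and value as $u_1v$, so it is a code over $\Omega$ for the same element. As $u_1v$ is normal, $u''v'$ does not precede $u_1v$. By $(*)$, $u'v'$ does not precede $u_2v$. But $u'v'$ is the first code over $\Omega$ for $[u_2v]$. Therefore $u_2v=u'v'\in N$.
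\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $X\subset\Omega^*$ put $f(X)=\sum_{w\in X}z^{\wt(w)}$. If $X$ has finitely many cones, then $f(X)$ is rational, by the following standard argument. Splitting off the first letter gives
\[
f(X_u)=\mathbf{1}_{u\in X}+\sum_{\ell\in\Omega}z^{\wt(\ell)}f(X_{u\ell}).
\]
Taking one equation for each cone, we get a finite linear system over $\Z[z]$ whose matrix is the identity at $z=0$. Its solution is rational by Cramer's rule, and $X$ is the cone of the empty word.

By Proposition~\ref{cones} this applies to $N$. It also applies to the set $N^0$ of normal codes of elements of height $0$, that is, those with exactly one toll equal to $1$. Indeed, $N^0_u$ is determined by $N_u$ and by whether $u$ has no, one, or several tolls equal to $1$. Finally, inversion in $G$ preserves length and negates height, so
\[
\sum_{g\in G}z^{|g|}\;=\;\frac{2f(N)-f(N^0)}{z},
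\]
which is rational.
\end{proof}

\end{document}
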